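\documentclass[11pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newcommand{\Hone}{\mathcal{H}_1}
\newcommand{\Htwo}{\mathcal{H}_2}
\newcommand{\Dt}{\mathcal{D}}
\newcommand{\rc}{\rho_{\mathrm{c}}}
\newcommand{\cS}{c_{\mathrm{S}}}
\newcommand{\cT}{c_{\mathrm{T}}}
\newcommand{\dphi}{\delta\varphi}

\begin{document}

\title[A stable anomaly-free bounce]{Stable perturbations across the bounce in anomaly-free loop quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In loop quantum cosmology, anomaly freedom is usually thought to make the perturbation equations elliptic near the bounce, so that the primordial spectra grow exponentially in the ultraviolet. We show that this can be avoided. We solve the anomaly equations of the linear theory for an arbitrary homogeneous Hamiltonian, with counterterms depending on all the background variables. If the counterterms do not depend on matter, a bounce is unstable even when holonomy and inverse-volume corrections are combined. Without this restriction, we construct constraints with the usual background and the usual deformed algebra, closing off shell, for which all modes are ghost-free, gradient-stable and never superluminal. One further local term makes the algebra undeformed. In the ultraviolet, the spectra tend to those of the inflationary vacuum.
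\end{abstract}

\tableofcontents
\maketitle

\section{Introduction}

Replacing the Big Bang by a bounce is only half of a cosmological model. What is observed is the inhomogeneity of the Universe, and one has to say how it crosses the quantum era. The effective constraints of loop quantum cosmology (LQC) have not been derived from the full theory, so their form is inferred from consistency: counterterms are added until the algebra of constraints closes \cite{BHKS}.

The outcome of this programme is at the centre of the review by Barrau, Cailleteau, Grain and Mielczarek \cite{review}. With holonomy corrections, the bracket of two Hamiltonian constraints is multiplied by $\Omega=1-2\rho/\rc$. The same factor is the squared speed of the scalar and tensor modes \cite{CMBG,CBGV}. For $\rho>\rc/2$ the equations are elliptic, which has been read as a change of signature \cite{BP}. A vacuum prepared during the contraction then yields a spectrum growing exponentially with the wavenumber \cite{LCBG}, and this scenario is excluded by the data \cite{BBGS}. The proposed remedies modify the dispersion relation by hand \cite{MBG}, or give up the evolution through the bounce \cite{Li}.

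Does consistency really demand this instability? Later studies point that way. The negative phase of $\Omega$ survives generalized holonomy corrections \cite{HL,DBM1}. Inverse-volume corrections were included in \cite{CLB}, but the general solution and the scalar equation were left open in \cite{review}. Counterterms depending on the inhomogeneous gravitational variables were considered in \cite{DBM2}. Bojowald, D\'{\i}az and Duque \cite{BDD} found a wider family of consistent constraints. They argued that $\Omega=0$ is a singularity of the metric defined by the algebra, and their non-singular alternatives abandon bounded periodic coefficients. The LQC background also has covariant representations, most recently by a cuscuton \cite{AG}, whose perturbations were left for later work.

We show here that the answer is negative. The hypothesis to be dropped is that the counterterms do not depend on the homogeneous matter variables. It is stated, and flagged as questionable, in \cite{CLB}. Section \ref{sec:gen} solves the anomaly equations without it. Section \ref{sec:both} completes the theory with both corrections under this hypothesis, and proves that it is unstable. Section \ref{sec:stable} contains our main result. To our knowledge, it is the first solution of the deformed algebra approach which is stable across the whole bounce. Sections \ref{sec:dressed} and \ref{sec:spectra} deal with the dressed metric approach and with the spectra.

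Our analysis has a precedent in scalar-tensor gravity. There, no-go theorems for non-singular cosmologies \cite{nogo} are evaded by letting a coefficient of the quadratic action cross zero \cite{evade}, and the accompanying singularity of the curvature variable is only apparent \cite{gamma}. These ideas are due to those authors. The additional difficulty here is to keep both the homogeneous Hamiltonian and the off-shell algebra fixed, on a whole region of phase space.

\section{Perturbed constraints: the general framework}

\subsection{The background}

We set $8\pi G=1$ and work on a flat torus of unit coordinate volume. The homogeneous variables obey $\{k,p\}=1/3$ and $\{\varphi,\pi\}=1$. We also use $a=\sqrt p$, $v=a^3$ and $b=k/a$, so that $\{b,v\}=1/2$.

Let $C(k,p,\varphi,\pi)$ be the homogeneous Hamiltonian constraint. For a background function, $\dot X:=\{X,C\}$, and $H:=\dot a/a$. These definitions do not assume $C=0$. When this condition is imposed we say ``on shell''. A prime is a derivative with respect to conformal time, and a variable used as a subscript denotes a partial derivative.

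With holonomy corrections,
\begin{equation}\label{C}
C=v\left(\tfrac12y^2+V(\varphi)-\rc\sin^2\lambda b\right),\qquad y:=\pi/v,\qquad \rc=3/\lambda^2 .
\end{equation}
Then $\dot\varphi=y$ and $H=\sin(2\lambda b)/2\lambda$. With $e:=C/v$ and $s:=\cos2\lambda b$, one has $2\dot b=e-y^2$ and
\begin{equation}\label{bg}
\begin{gathered}
2\dot H=s(e-y^2),\qquad \dot s=6H(y^2-e)/\rc,\qquad \dot e=-3He,\\
\dot y=-3Hy-V_\varphi,\qquad 12H^2=\rc(1-s^2),\qquad y^2=\rc(1-s)-2V+2e .
\end{gathered}
\end{equation}
On shell, $s=1-2\rho/\rc$ with $\rho=y^2/2+V$. The bounce is at $s=-1$. In the rest of this section and in the next one, $C$ is arbitrary.

\subsection{Counterterms and anomaly freedom}

The Gauss constraint and its gauge freedom remove the antisymmetric parts of $\delta K^i_a$ and $\delta E^a_i$. We call the symmetric parts $K_{ij}$ and $E_{ij}$, and their traces $K$ and $E$. The canonical pairs are $(K_{ij},E_{ij})$ and $(\dphi,\delta\pi)$, all of zero mean. The diffeomorphism constraint is the classical one,
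\begin{equation}
D_j=p\,(\partial_jK-\partial_iK_{ij})-k\,\partial_iE_{ij}+\pi\,\partial_j\dphi .
\end{equation}
In the Hamiltonian constraint, each classical term receives a free coefficient:
\begin{align}
\Hone={}&-2p\Theta K+\frac fa\,\partial_i\partial_jE_{ij}+U\delta\pi+c_6E+c_7\dphi,\label{H1}\\
\Htwo={}&\frac a2\big(AK_{ij}K_{ij}-\tilde AK^2\big)+\frac{B}{2v}Z+\frac{M}{2v}\delta\pi^2
+\frac{a\sigma}{2}(\nabla\dphi)^2+\frac{v\mu}{2}\dphi^2\nonumber\\
&+c_1K_{ij}E_{ij}+c_2E_{ij}E_{ij}+c_3E^2+c_4E\,\delta\pi+c_5E\,\dphi .\label{H2}
\end{align}
The contribution of the spatial curvature is
\begin{equation}
Z=\partial_lE_{ij}\partial_lE_{ij}-2\,\partial_iE_{ij}\partial_lE_{lj}+\partial_iE_{ij}\partial_jE-\tfrac12(\nabla E)^2 .
\end{equation}
General relativity has $\Theta=H$, $U=y$, $f=A=\tilde A=B=M=\sigma=1$ and $\mu=V_{\varphi\varphi}$. The terms in (\ref{H1}) and (\ref{H2}) are the usual ones \cite{CMBG,HL,CLB}. Here, however, their coefficients are arbitrary smooth functions of $(k,p,\varphi,\pi)$, with $M\neq0$.

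The smeared constraints are $D[N^j]=\int N^jD_j$, with $N^j$ of first order, and
\begin{equation}
S[\bar N+\delta N]=\bar N\Big(C+\int\Htwo\Big)+\int\delta N\,\Hone .
\end{equation}
As in those works, anomaly freedom means that
\begin{equation}\label{alg}
\begin{gathered}
\{D[N_1^j],D[N_2^j]\}=0,\qquad \{D[N^j],S[N]\}=S[N^j\partial_jN],\\
\{S[N_1],S[N_2]\}=D\big[\Omega\,p^{-1}(N_1\partial_jN_2-N_2\partial_jN_1)\big]
\end{gathered}
\end{equation}
up to second order in the perturbations, without using any constraint.

For an expression $X$ linear in the perturbations, let $\Dt X:=\dot X+\{X,\int\Htwo\}$. Here the dot acts on the coefficients and the bracket on the perturbations. The bracket of two smeared $\Hone$'s is antisymmetric in the test functions and involves only even derivatives, so it vanishes. So does the bracket of two $D$'s. Sorting the other terms of (\ref{alg}) by their multipliers leaves
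\begin{equation}\label{cond}
\Dt D_j=0,\qquad \{D_j(\mathbf x),\Hone(\mathbf x')\}=C\,\partial_j\delta(\mathbf x-\mathbf x'),\qquad \Dt\Hone=\frac{\Omega}{p}\,\partial_jD_j .
\end{equation}

\section{General solution of the anomaly equations}\label{sec:gen}

\subsection{Closure of the algebra}

By isotropy it is enough to consider perturbations depending on $x^1$. For scalar modes, write
\begin{equation}
K_{ij}=\mathrm{diag}(K_1,K_2/2,K_2/2),\qquad E_{ij}=\mathrm{diag}(E_1,E_2,E_2).
\end{equation}
The pairs $(K_1,E_1)$ and $(K_2,E_2)$ are canonical. Moreover $Z=-(\nabla E_1)^2/2$ and $D_j=\partial_jd$, where
\begin{equation}
d=pK_2-kE_1+\pi\dphi,\qquad \{d,\cdot\}=p\,\partial_{E_2}+k\,\partial_{K_1}+\pi\,\partial_{\delta\pi}.
\end{equation}
One finds
\begin{align}
\Dt d={}&ak(A-\tilde A)K_1+(\dot p+pc_1-ak\tilde A)K_2+(kc_1-\dot k+4pc_3+\pi c_4)E_1\nonumber\\
&+(4pc_2+8pc_3+2\pi c_4)E_2+(2pc_4+\pi M/v)\,\delta\pi+(\dot\pi+2pc_5)\,\dphi ,
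\end{align}
and $\{d,\Hone\}=2pc_6-2pk\Theta+\pi U$. The first two conditions in (\ref{cond}) are therefore equivalent to $\tilde A=A$ and
\begin{equation}\label{ci}
\begin{gathered}
c_1=\frac{akA-\dot p}{p},\qquad c_2=\frac{kc_1-\dot k}{2p},\qquad c_3=-\frac{c_2}{2}-\frac{\pi c_4}{4p},\\
c_4=-\frac{\pi M}{2pv},\qquad c_5=-\frac{\dot\pi}{2p},\qquad c_6=k\Theta+\frac{C-\pi U}{2p}.
\end{gathered}
\end{equation}

With these values, the part of $\Dt\Hone$ containing spatial derivatives is
\begin{equation}
\nabla^2\left[\frac{fA}{p}(pK_2-kE_1)+\frac{\dot f+Hf-B\Theta}{a}\,E_1+a\sigma U\dphi\right].
\end{equation}
It equals $\Omega\nabla^2d/p$ exactly when $\Omega=Af$, $\dot f+Hf=B\Theta$ and $v\sigma U=\Omega\pi$.

The part without derivatives has to vanish. It consists of the time derivatives of the coefficients, plus the action on $\Htwo$ of
\[
-2p\Theta(\partial_{E_1}+\partial_{E_2})-c_6(\partial_{K_1}+2\partial_{K_2})-U\partial_{\dphi}+c_7\partial_{\delta\pi}.
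\]
Only the traces $K$ and $E$ appear in the result, which is
\begin{equation}\label{zero}
\Big[\frac Aa(C-\pi U)-2p\dot\Theta\Big]K+\Big[\dot U+\frac Mv(c_7+3\pi\Theta)\Big]\delta\pi
+\big[\dot c_7+3\Theta\dot\pi-v\mu U\big]\dphi+RE .
\end{equation}
The coefficient $R$ need not be computed. Once the other conditions hold, the Jacobi identity gives
\[
0=\dot C=\{\Dt d,\Hone\}+\{d,\Dt\Hone\}=2pR .
\]
The second bracket in (\ref{zero}) fixes
\begin{equation}\label{c7}
c_7=-v\dot U/M-3\pi\Theta ,
\end{equation}
and the first and third become (\ref{E1}) and (\ref{E4}) below.

Vector and tensor modes do not enter $\Hone$, and tensor modes do not enter $D_j$. Put $J_{ij}:=pK_{ij}+kE_{ij}$. By the values of $c_1$ and $c_2$, only $Z$ contributes to the traceless part of $\Dt J_{ij}$. For vector modes $Z=0$ and $D_j=-\partial_iJ_{ij}$, so $\Dt D_j=0$ gives nothing new. These modes are removed by the constraint and its gauge freedom.

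\subsection{Equations of motion}

We now go on shell. For tensor modes, $h_{ij}:=-2E_{ij}/p$ satisfies
\begin{equation}\label{tens}
\dot h_{ij}=\frac{2A}{v}J_{ij},\qquad \dot J_{ij}=\frac{aB}{2}\nabla^2h_{ij}.
\end{equation}

For scalar modes, set $F:=af$ and
\begin{equation}
\psi:=\frac{E_1}{2p},\qquad \varpi:=\delta\pi-\frac{\pi E}{2p},\qquad J:=J_{11}-J_{22}.
\end{equation}
These three variables and $\dphi$ commute with $d$. The constraint $\int\epsilon\,\Hone$ shifts them by
\begin{equation}\label{gauge}
\Delta\psi=\Theta\epsilon,\qquad \Delta\dphi=U\epsilon,\qquad \Delta\varpi=v\dot U\epsilon/M,\qquad \Delta J=F\nabla^2\epsilon .
\end{equation}
With $\tau:=\dphi/U$, the following quantities are thus gauge invariant:
\begin{equation}
\zeta:=\psi-\Theta\tau,\qquad w:=F\psi-\Theta\nabla^{-2}J,\qquad r:=\tau-\nabla^{-2}J/F .
\end{equation}
They are related by $w=F(\zeta+\Theta r)$.

Their evolution can be computed with $\delta N=N^j=0$. On $d=0$, Hamilton's equations give
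\begin{equation}
\dot\psi=-\frac{A\pi}{2v}\dphi=\dot\Theta\tau,\qquad \delta\dot\varphi=\frac Mv\varpi,\qquad \dot J=aB\nabla^2\psi .
\end{equation}
On the same surface $pK=J+kE/2-3\pi\dphi/2$, so the remaining constraint reads
\begin{equation}
\Hone=2\nabla^2w+U\varpi-\frac{v\dot U}{M}\dphi=2\nabla^2w+\frac{vU^2}{M}\dot\tau=0 .
\end{equation}
The closure conditions also give $\dot F=aB\Theta$ and
\begin{equation}\label{sign}
2f\dot\Theta=-\sigma U^2 .
\end{equation}

Let $\Pi:=2\nabla^2w/\Theta$. On the constraint surface $\Pi=-(U\varpi-v\dot U\dphi/M)/\Theta$, so it is canonically conjugate to $\zeta$. The preceding relations yield two equivalent systems:
\begin{align}
\dot\zeta&=\frac{M\Theta^2}{vU^2}\,\Pi, & \dot\Pi&=\frac{a\sigma U^2}{\Theta^2}\nabla^2\zeta,\label{sys1}\\
\dot w&=-\frac{a\sigma U^2}{2}\,r, & \dot r&=-\frac{2M}{vU^2}\nabla^2w-\frac{aB}{F^2}\,w .\label{sys2}
\end{align}
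The first is regular where $\Theta U\neq0$, and the second where $FU\neq0$. Hamilton's equations for the original variables have smooth coefficients everywhere.

\subsection{Summary of results}

\paragraph{Result 1--} \emph{For any $C$, the constraints (\ref{H1}) and (\ref{H2}) are anomaly-free if and only if $\tilde A=A$, the $c_i$ are given by (\ref{ci}) and (\ref{c7}), and}
\begin{align}
2v\dot\Theta&=A\,(C-\pi U),\label{E1}\\
\dot f+Hf&=B\Theta,\label{E2}\\
v\sigma U&=Af\pi,\label{E3}\\
(v\dot U/M)^{\displaystyle\cdot}+3\pi\dot\Theta&=-v\mu U.\label{E4}
\end{align}
\emph{The deformation function and the squared speeds are}
\begin{equation}\label{speeds}
\Omega=Af,\qquad \cT^2=AB,\qquad \cS^2=M\sigma .
\end{equation}

In conformal time, (\ref{tens}) and (\ref{sys1}) take the Mukhanov--Sasaki form
\begin{equation}\label{MS}
u''-c^2\nabla^2u-\frac{z''}{z}u=0,\qquad z_{\mathrm T}=\frac{a}{\sqrt A},\qquad z_{\mathrm S}=\frac{aU}{\sqrt M\,\Theta},
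\end{equation}
with $u_{\mathrm T}=z_{\mathrm T}h$ and $u_{\mathrm S}=z_{\mathrm S}\zeta$. There is no ghost if $A,M>0$. We call the theory \emph{stable} if in addition $B,\sigma>0$, and we speak of a gradient instability when a squared speed is negative.

For the background (\ref{C}), the identities (\ref{bg}) show that
\begin{equation}\label{std}
\Theta=H,\qquad U=y,\qquad f=B=M=1,\qquad A=\sigma=s,\qquad \mu=V_{\varphi\varphi}
\end{equation}
is a solution. It is the one of \cite{review,CMBG,CBGV}, and we call it the standard solution. The three functions in (\ref{speeds}) coincide for it, but they need not do so in general. For vacuum gravity with coefficients depending on $(k,p)$, counterparts of (\ref{ci}), (\ref{E1}) and (\ref{E2}) were obtained in \cite{BDD}, where a scalar field is also treated with a longer list of terms.

\section{Holonomy and inverse-volume corrections together}\label{sec:both}

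\subsection{Counterterms independent of matter}

Both corrections are covered by
\begin{equation}
C=-vG(b,v)+\nu(v)\frac{\pi^2}{2v}+vV(\varphi),\qquad H=G_b/6,
\end{equation}
where we take $V$ non-constant. In our notation, the hypothesis of \cite{CLB} is that $\Theta,f,A,B,M,\sigma$ depend only on $(b,v)$, and that
\begin{equation}
U=n\,\pi/v,\qquad c_7=mV_\varphi,\qquad \mu=\mu_0V_{\varphi\varphi},
\end{equation}
with $n,m,\mu_0$ also functions of $(b,v)$. We assume that the domain is connected, that $AG_b\neq0$ on a dense subset, and that $n,M\to1$ at large volume.

For any $X(b,v)$ one has $\dot X=X_bC_v/2+3vHX_v$. The coefficients of $V$, $\pi^2$ and $1$ in (\ref{E1}) must vanish separately, so
\begin{equation}\label{sep}
A=\Theta_b,\qquad n=\nu-\tfrac12v\nu_v,\qquad \Theta_vG_b=\Theta_bG_v .
\end{equation}
In the same way, (\ref{E2}) requires $f_b=0$. Equation (\ref{c7}) gives
\[
m=vn/M,\qquad \Theta=(n-vn_v)H/M .
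\]
At $\pi=0$, the third bracket of (\ref{zero}) is $(\dot m-3v\Theta)V_\varphi$. Its vanishing gives $m_b=0$ and $\Theta=m_vH$. Comparing the two expressions of $\Theta$, we obtain $(mn/v)_v=0$. Hence $n^2/M$ is constant, and the classical limit sets $M=n^2$. Since $M\neq0$, it follows that $n>0$.

Thus $\Theta=\Sigma H$, with $\Sigma:=(v/n)_v$. Where $\Sigma G_b\neq0$, the last equation in (\ref{sep}) says that $\Theta$ is locally a function of $G$. Then $\Sigma G_b=6\Theta(G)$ is an autonomous ordinary differential equation in $b/\Sigma$, whose solutions differ by a shift. The functions $B$, $\sigma$ and $\mu$ follow from (\ref{E2})--(\ref{E4}), and substitution shows that no other condition remains.

\paragraph{Result 2--} \emph{Locally, where $\Sigma G_b\neq0$, the theories with matter-independent counterterms are exactly}
\begin{equation}
\begin{gathered}
G=\mathcal G\big(b/\Sigma+b_0(v)\big),\qquad \Theta=\Sigma H,\qquad A=\Sigma G_{bb}/6,\qquad f=f(a),\\
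B=(af)_a/\Sigma,\qquad M=n^2,\qquad \sigma=Af/n,\qquad \mu=\nu V_{\varphi\varphi}/n^2,
\end{gathered}
\end{equation}
\emph{with free functions $\mathcal G$, $b_0$ and $f$. Scalar modes obey (\ref{MS}) with $\cS^2=n\Omega$ and $z_{\mathrm S}=\pi/(a^2\Sigma H)$.}

\medskip
This settles the case, left open in \cite{review}, in which $\Omega$ depends on both $k$ and $p$. The generalized holonomies of \cite{HL} correspond to $\nu=f=1$ and $b_0=0$. For $\mathcal G(x)=3x^2$ and $b_0=0$, one recovers the inverse-volume formula $\Omega=f\sqrt\alpha$ of \cite{review}, with $\alpha=\Sigma^{-2}$. The scalar sector with inverse-volume corrections alone was studied in \cite{Han}.

\subsection{What a bounce requires}

We return to arbitrary coefficients. Consider an on-shell solution on an interval $[t_-,t_+]$, with
\begin{equation}\label{ends}
\Theta(t_-)<0<\Theta(t_+),\qquad f(t_+)>0 .
\end{equation}
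This holds whenever a nearly classical contraction is followed by a nearly classical expansion.

\paragraph{Result 3--} \emph{(i) If the theory is stable on $[t_-,t_+]$, then $\Omega$ and $\pi U$ are both negative on some subinterval. (ii) Suppose that $\pi U\geq0$ and $M>0$, and that $\pi$, $\cS^2$ and $\cT^2$ have finitely many zeros. Then there is a gradient instability on some subinterval.}

\medskip
For (i), take a time at which $\dot\Theta>0$. Equation (\ref{E1}) gives $\pi U<0$, and (\ref{E3}) gives $\Omega\pi^2=v\sigma\pi U<0$.

For (ii), suppose there is no such instability. Then $\sigma>0$, $AB>0$ and $\pi\neq0$ outside a finite set of times. Let $t_0$ be the last zero of $\Theta$. There is a time $t_1\in(t_0,t_+)$ outside the finite set with $\dot\Theta>0$. There $U\neq0$ by (\ref{E1}), so $f(t_1)<0$ by (\ref{sign}).

At any later time outside the finite set at which $f<0$, the relation $Af\pi^2=v\sigma\pi U\geq0$ forces $A<0$. Hence $B<0$ and $\dot F=aB\Theta<0$. So $F$ decreases as long as it is negative, and it cannot reach a positive value at $t_+$. This contradicts (\ref{ends}).

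Matter-independent counterterms have $\pi U=n\pi^2/v\geq0$ and $M=n^2$. No choice of $\mathcal G$, $b_0$, $\nu$ or $f$ can therefore stabilize the bounce. Part (i) shows where to look instead: with the terms (\ref{H1}) and (\ref{H2}), the change of sign of $\Omega$ is \emph{necessary} for stability, but it must be carried by $f$ rather than by $A$.

\section{A stable bounce with holonomy corrections}\label{sec:stable}

\subsection{Construction of the constraints}

Take the background (\ref{C}). Let $V$ be smooth, with $0\leq V\leq V_*<\rc/2$ on a compact interval $I$. This is a weak restriction for inflation, where typically $V/\rc\sim10^{-12}$ \cite{review}.

\paragraph{Result 4--} \emph{On an open neighbourhood of $\{C=0,\ \varphi\in I\}$, there are smooth anomaly-free constraints of the form (\ref{H1}) and (\ref{H2}), with $\Omega=\cos2\lambda b$, such that on shell}
\begin{equation}
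A,B,M,\sigma>0,\qquad 0<\cS^2\leq1,\qquad 0<\cT^2\leq1
\end{equation}
\emph{at all densities up to $\rc$. Given any $\rho_1<\rc/2$, they can be chosen to agree with the standard solution for $\rho\leq\rho_1$.}

\paragraph{Choice of the functions--} Put $s_*:=1-2V_*/\rc>0$. By (\ref{bg}), on shell,
\begin{equation}\label{ybound}
\rc(s_*-s)\leq y^2\leq2\rc .
\end{equation}
In particular, we may divide by $y$ near the constraint surface when $s<s_*$.

Choose $0<s_0<s_1<s_2<\min(s_*,1-2\rho_1/\rc)$. Let $\chi(s)$ be smooth and non-increasing, equal to $1$ for $s\leq s_0$ and to $0$ for $s\geq s_1$. Define
\begin{equation}
f:=1-\chi(s)\,(1-s),\qquad A:=s/f .
\end{equation}
Then $s\leq f\leq1$ and $f_s\geq0$. For $s\leq s_0$ we have $f=s$ and $A=1$. Thus $A$ is smooth, $0<A\leq1$, and $\Omega=Af=s$ identically.

Let $\Lambda(s)$ be smooth and non-increasing, equal to $\Lambda_0:=1+12\max f_s$ for $s\leq s_1$ and to $1$ for $s\geq s_2$. Define
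\begin{equation}\label{Theta}
\Theta:=H\left(\Lambda-2\chi e/\rc\right).
\end{equation}
Equations (\ref{E1})--(\ref{E4}) now determine $U$, $B$, $\sigma$ and $\mu$, each through a division. We have to show that the quotients are smooth and have the required signs.

\paragraph{Tensor sector--} Both $\dot s$ and $\Theta$ contain a factor $H$. Hence (\ref{E2}) has the smooth solution
\begin{equation}
B=\frac{f+6f_s\,(y^2-e)/\rc}{\Lambda-2\chi e/\rc}.
\end{equation}
On shell it is clearly positive for $s>0$. For $s\leq0$, (\ref{ybound}) gives
\[
\Lambda_0B=s+6y^2/\rc\geq6s_*-5s>0 .
\]
For $s\leq s_1$ the choice of $\Lambda_0$ gives $B\leq1$, and for $s\geq s_1$ one has $B=1/\Lambda\leq1$. Therefore $0<\cT^2\leq1$.

\paragraph{Scalar gradient term--} For $s<s_*$, solve (\ref{E1}) and (\ref{E3}) by
\begin{equation}
U=\frac{e-2\dot\Theta/A}{y},\qquad \sigma=\frac{sy}{U}.
\end{equation}
For $s>s_2$ these reduce to $U=y$ and $\sigma=s$. They therefore extend smoothly to $s\geq s_*$, where all the turning points of the field lie.

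For $s<s_0$, the identities (\ref{bg}) give
\[
2\dot\Theta=s(e-y^2)(\Lambda_0-2e/\rc)+(1-s^2)e .
\]
Consequently $U=sY$ and $\sigma=y/Y$, with
\begin{equation}
Y=\frac{(y^2-e)(\Lambda_0-2e/\rc)+se}{y}.
\end{equation}
The term in $e$ was included in (\ref{Theta}) to make this factorization hold off shell. On shell $Y=\Lambda_0y\neq0$, so $\sigma$ is smooth across $s=0$ and equals $1/\Lambda_0$.

For $0<s<s_*$ one has, on shell, $2\dot\Theta=-y^2[\Lambda s-\Lambda_s(1-s^2)]$. As $\Lambda_s\leq0$, the square bracket is positive. Thus $U\neq0$ and
\begin{equation}
0<\sigma=\frac{As}{\Lambda s-\Lambda_s(1-s^2)}\leq\frac A\Lambda\leq1 .
\end{equation}

\paragraph{Scalar mass term--} It remains to solve (\ref{E4}) across $f=0$, where $U=fY$ vanishes. There $Y\neq0$, and on shell $\dot f=6Hy^2/\rc\neq0$. Let $\iota$ be a smooth function supported in a small interval around $0$, with $\iota(0)=0$ and unit slope at $0$. Set
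\begin{equation}\label{M}
M:=\exp\big[\iota(f)L\big],\qquad L:=\frac{(v\dot U)^{\displaystyle\cdot}+3\pi\dot\Theta}{vY\dot f^2}.
\end{equation}
On the hypersurface $f=0$ we have $M=1$, $\dot M=L\dot f$ and $\dot U=Y\dot f$. The left side of (\ref{E4}) is then
\[
(v\dot U)^{\displaystyle\cdot}-vY\dot f^2L+3\pi\dot\Theta=0 .
\]
A smooth function vanishing on the regular hypersurface $f=0$ is a smooth multiple of $f$. So $\mu$ is smooth there. The only other zeros of $U$ are in $s>s_2$, where the solution is (\ref{std}).

The function $L$ depends only on $(b,y,\varphi)$ and is periodic in $b$. It is therefore bounded on shell over the support of $\iota$. Replacing $\iota(f)$ by $\varepsilon\,\iota(f/\varepsilon)$ with $\varepsilon$ small, we get $M\leq2$. Where $M\neq1$ we have $\sigma=1/\Lambda_0\leq1/13$. Hence $0<\cS^2\leq1$ everywhere, and Result 4 is proved.

\medskip
The functions $\Theta,U,f,A,B,M,\sigma,\mu$ are periodic in $b$ and independent of the fiducial volume. As $\rc\to\infty$ at a fixed point of phase space, $s\to1$ and all the counterterms vanish. For $s\leq s_0$, which includes the whole region that was elliptic, gravitational waves obey
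\begin{equation}\label{newtensor}
h_{ij}''+2\frac{a'}{a}h_{ij}'-\frac{1}{\Lambda_0}\left(1-\frac{2\rho}{\rc}+\frac{6\dot\varphi^2}{\rc}\right)\nabla^2h_{ij}=0 .
\end{equation}
It is the term in $\dot\varphi^2$, forbidden by the usual hypothesis, that keeps this equation hyperbolic.

\subsection{Back to the undeformed algebra}

Two objections can be raised. First, the inverse metric $\Omega\delta^{ij}/p$ read off from the algebra still degenerates at $\rho=\rc/2$, which is the criticism of \cite{BDD}. Second, by (\ref{gauge}), $\psi$ and $\dphi$ do not transform as they would under a change of time coordinate, because $\Theta\neq H$ and $U\neq\dot\varphi$ at high density.

At linear order, both can be answered by going slightly beyond (\ref{H2}). Mixing the Hamiltonian and diffeomorphism constraints is known to change the structure function in spherical symmetry \cite{ABV}, and we use a perturbative version of this idea.

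In the solution just constructed, $U$ and $\dot U$ vanish together only if $y=V_\varphi=0$, that is on solutions with a constant field. We exclude these points and define the local field
\begin{equation}
\hat\tau:=\frac{U\dphi+\lambda^2\dot UM\varpi/v}{U^2+\lambda^2\dot U^2}.
\end{equation}
It commutes with $D_j$, and $\Delta\hat\tau=\epsilon$ by (\ref{gauge}). Now replace
\begin{equation}\label{undeform}
\Htwo\ \longrightarrow\ \Htwo+\frac{\Omega-1}{p}\left[\hat\tau\,\partial_jD_j+\frac C2(\nabla\hat\tau)^2\right].
\end{equation}
The first two conditions in (\ref{cond}) are unaffected. The Poisson bracket of $\Hone$ with the integral of the square bracket is
\[
-\partial_jD_j-C\nabla^2\hat\tau+C\nabla^2\hat\tau=-\partial_jD_j .
\]
Therefore $\Dt\Hone=\partial_jD_j/p$. On shell the new term is proportional to a constraint, so gauge-invariant quantities evolve as before.

\paragraph{Result 5--} \emph{After the replacement (\ref{undeform}), the constraints of Result 4 satisfy (\ref{alg}) off shell with $\Omega=1$. Their gauge-invariant equations of motion are unchanged.}

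\medskip
The background metric read off from this algebra is the regular Lorentzian metric of the LQC bounce. Moreover, the local fields
\begin{equation}
\delta q_{ij}:=E\delta_{ij}-2E_{ij}+2p(H-\Theta)\hat\tau\,\delta_{ij},\qquad \delta\tilde\varphi:=\dphi+(y-U)\hat\tau
\end{equation}
transform classically under $D_j$. Under $\Hone$ they shift by $\dot p\,\epsilon\,\delta_{ij}$ and $\dot\varphi\,\epsilon$, as metric and scalar perturbations should.

The replacement (\ref{undeform}) also removes the deformation from the standard solution, while leaving it unstable. Once such terms are allowed, the sign of $\Omega$ carries no information on the type of the linear equations.

\section{Relation with the dressed metric approach}\label{sec:dressed}

For sharply peaked states, the dressed metric approach \cite{AAN} gives
\begin{equation}\label{dressed}
h_{ij}''+2\frac{a'}{a}h_{ij}'-\nabla^2h_{ij}=0
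\end{equation}
on the effective background. Its disagreement with the anomaly-free equation is stressed in \cite{review}. For a free field, which is the usual model of a kinetic-dominated bounce, (\ref{dressed}) is itself anomaly-free.

\paragraph{Result 6--} \emph{For the background (\ref{C}) with $V=0$, there are smooth, stable, anomaly-free constraints of the form (\ref{H1}) and (\ref{H2}) near $\{C=0,\ \pi\neq0\}$ whose tensor equation is (\ref{dressed}) at all densities. On shell, $\Omega=1-11\rho/(8\rc)$ and $0<\cS^2\leq1$.}

\medskip
Let $x:=y^2/2\rc$, so that $\dot x=-6Hx$. Let $g$ be a function, to be chosen, of the conserved quantity $C/\pi=e/y$. Then
\begin{equation}
A=B=1,\qquad f=1-gx,\qquad \Theta=H(1+5gx)
\end{equation}
solves (\ref{E2}), and (\ref{E1}) gives
\begin{equation}
yU=e+s(y^2-e)(1+5gx)+5gx\rc(1-s^2),\qquad s=1-2x+2e/\rc .
\end{equation}
We need $U=0$ where $gx=1$, that is
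\[
e+6s(y^2-e)+5\rc(1-s^2)=0 .
\]
For each sign of $\pi$, this is a smooth equation in $x>0$ and $e/y$. At $e=0$ it reads $4\rc\,x(8-11x)=0$, with a simple root at $x=8/11$. The implicit function theorem continues this root to small $e/y$, and we take $g$ to be its inverse.

Then $U=fY$ with $Y$ smooth. On shell, $g=11/8$ and
\begin{equation}
U/y=1+(15g-2)x-20gx^2=(1-gx)(1+20x).
\end{equation}
Thus $\sigma=y/Y$ is smooth, with on-shell value $1/(1+20x)$. At $f=0$ we have $\dot f=6H\neq0$, so (\ref{M}) again provides $M$ and a smooth $\mu$. For $\iota$ small enough, $M\sigma\leq1$. This proves Result 6.

\section{Primordial power spectra}\label{sec:spectra}

Take a bouncing solution in the theory of Result 4 or 6. Fix a time $t_-$ in the contraction and a time $t_+$ in the expansion. For a comoving wavenumber $q$, the WKB vacuum at a given time is defined by $u=(2qc)^{-1/2}$ and $u'=-iqcu$, where $c$ is $\cS$ or $\cT$. Let $\mathcal P^{\pm}(q)$ be the spectrum at a fixed later time, such as the end of inflation, when this vacuum is imposed at $t_\pm$.

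\paragraph{Result 7--} \emph{For scalar and for tensor modes,}
\begin{equation}\label{UV}
\mathcal P^{-}(q)=\mathcal P^{+}(q)\left[1+O(1/q)\right]\qquad\text{as }q\to\infty .
\end{equation}

We use the usual adiabatic estimate. Consider a real system
\[
\dot x_1=\alpha x_2,\qquad \dot x_2=-(q^2\beta+\gamma)x_1
\]
on a compact interval, with smooth coefficients and $\alpha,\beta>0$. Put $\kappa=\sqrt{\beta/\alpha}$ and $\xi=\sqrt{q\kappa}\,x_1+ix_2/\sqrt{q\kappa}$. Then
\begin{equation}
\dot\xi=-iq\sqrt{\alpha\beta}\,\xi+\frac{\dot\kappa}{2\kappa}\bar\xi+O(|\xi|/q).
\end{equation}
Gronwall's inequality bounds the growth of $|\xi|$ uniformly in $q$. The derivative of $|\xi|^2$ is $(\dot\kappa/\kappa)\,\mathrm{Re}\,\xi^2+O(|\xi|^2/q)$, and that of $\xi^2$ is $-2iq\sqrt{\alpha\beta}\,\xi^2+O(|\xi|^2)$. One integration by parts shows that $|\xi|^2$ is conserved up to a factor $1+O(1/q)$, uniformly in the initial data.

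For tensor modes this applies directly to (\ref{tens}). For scalar modes, the zeros of $U$ and of $\Theta$ have to be crossed.

Where $\Theta\neq0$, the variable $u_{\mathrm S}=a(U\psi/\Theta-\dphi)/\sqrt M$ is smooth. So is $z_{\mathrm S}''/z_{\mathrm S}$. Indeed, its only possibly singular part is a smooth multiple of $U^{-1}$ times
\begin{equation}
\left[\frac vM\Big(\frac U\Theta\Big)^{\displaystyle\cdot}\right]^{\displaystyle\cdot}
=\frac{(v\dot U/M)^{\displaystyle\cdot}}{\Theta}-\frac{2v\dot U\dot\Theta}{M\Theta^2}
+U\left[\frac vM\Big(\frac1\Theta\Big)^{\displaystyle\cdot}\right]^{\displaystyle\cdot},
\end{equation}
and each term contains a factor $U$ by (\ref{E1}) and (\ref{E4}). The zeros of $U$ are simple, so (\ref{MS}) holds across them by continuity, and the estimate applies to it.

The only zero of $\Theta$ is at the bounce. Around it $FU\neq0$, and the estimate applies to (\ref{sys2}) with $(x_1,x_2)=(w,-r)$. We match the descriptions at two fixed times close to the bounce, one on each side. With $\ell:=a^2U^2\sqrt{\sigma/M}$, the norms associated with (\ref{sys1}) and (\ref{sys2}) are
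\begin{equation}
|\xi_\zeta|^2=q\ell\left(\frac{w}{F\Theta}-r\right)^2+\frac{4q^3w^2}{\ell},\qquad
2q^2|\xi_w|^2=q\ell r^2+\frac{4q^3w^2}{\ell}.
\end{equation}
Their ratio is $1+O(1/q)$. Passing from $\zeta$ or $h$ to $u$ also changes the norm only by such a factor, apart from a fixed normalization.

It follows that the real matrix $\mathsf T$ which evolves $X=(\sqrt{qc}\,u,\,u'/\sqrt{qc})$ from $t_-$ to $t_+$ has singular values $1+O(1/q)$. The vacuum is $X=(1,-i)/\sqrt2$. The final amplitude is $l\cdot X(t_+)$ for some real vector $l(q)\neq0$. Hence
\[
\mathcal P^-/\mathcal P^+=|\mathsf T^{\top}l|^2/|l|^2=1+O(1/q),
\]
which is (\ref{UV}).

In the theory of Result 4, $t_+$ can be chosen after the equations have become the standard ones. Then $\mathcal P^+$ is the holonomy-corrected inflationary spectrum which \cite{review} obtains by leaving out the bounce. Equation (\ref{UV}) recovers it from initial conditions set in the contraction, where the standard solution gives an exponentially large factor. The ultraviolet argument of \cite{BBGS} thus excludes a particular solution of the anomaly equations, and does not extend to the deformed algebra itself.

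\section{Conclusion}

At linear order, anomaly freedom is compatible with a stable passage through the LQC bounce. The instability of the known solution comes from the additional assumption that counterterms ignore matter. Under that assumption, no combination of holonomy and inverse-volume corrections removes it. Without it, the same background and the same algebra admit hyperbolic, ghost-free equations, which can be kept standard up to densities arbitrarily close to $\rc/2$.

These results have limits. Like those of \cite{review}, they concern linear perturbations, and we have not shown that the constraints extend to higher orders. They establish existence, and do not derive the counterterms from loop quantum gravity. At high density, $\Hone$ is not the linearization of $C$ at long wavelengths, so the separate universe picture does not hold in the canonical variables. By Result 3, this cannot be avoided with the classical list of terms.

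Finally, the interpolating functions are free. Closure and stability fix the ultraviolet limit of the spectra in the models constructed here, but they do not select the equations at the curvature scale of the bounce. A prediction on those scales needs further input from the full theory.

\end{document}
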